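\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}

\title{Large sets of triangular embeddings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we prove that, for all sufficiently large $n\equiv 0,4\md 6$, the triples of an $n$-set can be partitioned into $(n-2)/2$ classes, each of which is the face set of a triangular embedding of $K_n$. The surfaces can always be taken to be non-orientable, and they can be taken to be orientable when $n\equiv 0,4\md{12}$. Both congruence conditions are necessary. We also determine, for all large $k$, when the triangles of the $k$-dimensional cross-polytope can be partitioned into triangular embeddings of its graph. These results follow from a theorem which decomposes an almost complete triple system into prescribed surfaces with prescribed almost complete graphs. The proof first arranges that every cycle of every vertex link passes through a sparse network of trades, and then uses the trades to turn each link into a single cycle.
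\end{abstract}

\section{Introduction}

A {\em triangular embedding} of a graph $G$ in a surface $\Sigma$ is a simplicial complex which is homeomorphic to $\Sigma$ and has $G$ as its $1$-skeleton. Surfaces are closed and connected, and we identify an embedding with its set of faces. The faces of a triangular embedding of $K_n$ form a {\em twofold triple system}: each pair of vertices lies in exactly two triples. Conversely, a twofold triple system is an embedding precisely when the link of every vertex is a single cycle. By the Map Colour Theorem \cite{R}, for $n>7$ the graph $K_n$ has a non-orientable triangular embedding if and only if $n\equiv 0,1\md 3$, and an orientable one if and only if $n\equiv 0,3,4,7\md{12}$. The survey \cite{GG} describes this connection between designs and surfaces.

A {\em large set} of triple systems is a partition of all $\binom n3$ triples into systems of a given kind. Lu \cite{Lu} and Teirlinck \cite{T91} solved the existence problem for large sets of Steiner triple systems. Large sets of twofold triple systems exist for $n\equiv 0,4\md 6$ \cite{T75}, and Keevash \cite{K2} established large sets for all fixed design parameters and all large admissible orders. None of these results requires the links to be single cycles.

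Our subject is the existence of a {\em large set of triangular embeddings} of $K_n$. Such a set has $(n-2)/2$ members, and their links at any one vertex form a Hamilton decomposition of $K_{n-1}$. The tetrahedron is an example for $n=4$. We know of no earlier example with $n>6$.

\begin{example}\label{six}
Take the vertex set $\mathbb Z_5\cup\{\infty\}$. The triples $\{i,i+1,i+2\}$ form a M\"obius strip, which the triples $\{\infty,i,i+2\}$ close up to a projective plane. The other ten triples, $\{i,i+1,i+3\}$ and $\{\infty,i,i+1\}$, form a second projective plane. This is a large set for $n=6$.
\end{example}

The problem can also be stated for polytopes. A surface in the $2$-skeleton of a polytope is {\em Hamiltonian} if it contains every edge; see Effenberger and K\"uhnel \cite{EK}. Hammack and Kainen \cite{HK} partitioned the $2$-faces of each cube of odd dimension into Hamiltonian surfaces. For the simplex and the cross-polytope, the general decompositions known use surfaces of small genus. Hanani's quadruple systems \cite{H} split the triangles of the simplex into tetrahedra when $n\equiv 2,4\md 6$; see also \cite{HK2}. Spreer \cite{S} split the triangles of the cross-polytope into surfaces of genus at most one, and those of the simplex into tori and M\"obius strips when $n\equiv 1,5\md 6$. Ehard and Joos \cite{EJ} obtained approximate decompositions into triangulations of bounded degree.

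We prove four theorems. The first two decide when the simplex and the cross-polytope split into Hamiltonian surfaces, in all but finitely many dimensions. Our thresholds are not explicit, and the small cases remain open.

\begin{theorem}\label{simplex}
Let $n\equiv 0,1\md 3$ be sufficiently large and let $\Sigma$ be a surface with Euler characteristic $\chi(\Sigma)=n(7-n)/6$.
\begin{itemize}
\item[(a)] If $n$ is even, the triples of an $n$-set can be partitioned into $(n-2)/2$ triangular embeddings of $K_n$ in $\Sigma$.
\item[(b)] If $n$ is odd, the triples outside any given Steiner triple system of order $n$ can be partitioned into $(n-3)/2$ triangular embeddings of $K_n$ in $\Sigma$.
\end{itemize}
In particular, for large $n$, a large set of triangular embeddings of $K_n$ exists if and only if $n\equiv 0,4\md 6$, and a large set of orientable ones exists if and only if $n\equiv 0,4\md{12}$.
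\end{theorem}

\begin{theorem}\label{cross}
For sufficiently large $k$, the triangles of the $k$-dimensional cross-polytope can be partitioned into Hamiltonian surfaces if and only if $k\equiv 0,1\md 3$. Each of the $k-2$ surfaces can be prescribed to be orientable or non-orientable.
\end{theorem}

The third theorem allows the surfaces to differ, and includes the orders $n\equiv 2\md 6$.

\begin{theorem}\label{lists}
There is $\eta>0$ such that the following holds for large $n$. Let $\Sigma_1,\dots,\Sigma_t$ be surfaces such that each $f_c=2(n-\chi(\Sigma_c))$ is at least $(1-\eta)n(n-1)/3$. The triples of an $n$-set can be partitioned into $n$-vertex triangulations of $\Sigma_1,\dots,\Sigma_t$ if and only if $n$ is even, each $f_c\leq n(n-1)/3$, and $\sum_c f_c=\binom n3$.

Consequently, for large even $n$, the least number of surfaces into which the triples can be partitioned is $n/2$ if $n\equiv 2\md 6$, and $(n-2)/2$ otherwise.
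\end{theorem}

In Section \ref{deduce} we derive these three theorems from the fourth.

\begin{theorem}\label{main}
There is $\eps>0$ such that the following holds for large $n$. Let $G$ be a graph on $n$ vertices, let $X$ be a set of triangles of $G$, and let $G_1,\dots,G_t$, $t\geq1$, be spanning subgraphs of $G$. Suppose that:
\begin{itemize}
\item[(i)] each $G_c$ has minimum degree at least $(1-\eps)n$;
\item[(ii)] each edge of $G$ lies in at least $(1-\eps)n$ members of $X$;
\item[(iii)] each edge $uv$ of $G$ lies in exactly $2|\{c:uv\in E(G_c)\}|$ members of $X$.
\end{itemize}
Let $\Sigma_c$ be any surfaces with $\chi(\Sigma_c)=n-|E(G_c)|/3$. Then $X$ can be partitioned into sets $X_1,\dots,X_t$ such that $X_c$ is a triangular embedding of $G_c$ in $\Sigma_c$.
\end{theorem}

Section \ref{tiles} restates Theorem \ref{main} as a packing problem. Keevash's work can be used to solve that problem, but it gives no control over the number of cycles in a link. In Section \ref{trades} we build a network of trades which can join all the cycles that pass through it. In Section \ref{complete} we complete the packing so that no cycle avoids the network. Reserving a random set, correcting a fractional decomposition and covering a sparse remainder are standard steps from \cite{GKLO,K2}. Merging cycles by switches placed in advance is familiar from work on Hamilton decompositions \cite{KO}.

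We write $[t]=\{1,\dots,t\}$ and $\|f\|=\max|f|$, and $1_S$ denotes the indicator function of $S$.

\section{Hamiltonian surfaces in the simplex and the cross-polytope}\label{deduce}

In this section we assume Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{simplex}]
Take $G=G_c=K_n$. In (a) let $X$ consist of all triples and let $t=(n-2)/2$. In (b) let $X$ be the complement of the given system and let $t=(n-3)/2$. Theorem \ref{main} applies in both cases. For necessity, a pair lies in $n-2$ triples and each embedding uses two of them, so $n$ is even. Also $n(7-n)/6$ must be an integer, which must be even if the surface is orientable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
The graph $G$ of the cross-polytope is $K_{2k}$ minus a perfect matching, and the $2$-faces are the triangles of $G$. A triangular embedding requires $3$ to divide $|E(G)|=2k(k-1)$. In that case $2k-2k(k-1)/3$ is even and negative, so it is the Euler characteristic of a surface of each kind. Every edge lies in $2k-4$ triangles, so Theorem \ref{main} applies with $t=k-2$ and $G_c=G$.
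\end{proof}

\subsection{Choosing the graphs for a list of surfaces}

\begin{proof}[Proof of Theorem \ref{lists}]
An $n$-vertex triangulation of $\Sigma_c$ has $f_c$ faces and $3f_c/2$ edges, and each pair lies in zero or two of its faces. So the conditions are necessary.

Suppose that they hold, and let $\eta=\eps/2$. Put $r_c=\binom n2-3f_c/2$ and $\lambda=t-(n-2)/2$. Then $0\leq r_c\leq\eta\binom n2$ and $\sum_c r_c=\lambda\binom n2$. List the edges of $K_n$ factor by factor according to a $1$-factorisation. Repeat this list $\lambda$ times and cut the result into consecutive runs of lengths $r_1,\dots,r_t$. Each run is a simple graph of maximum degree at most $\eta n+2$. Let $G_c$ be the complement of the $c$th run. Every pair is an edge of exactly $t-\lambda=(n-2)/2$ of these graphs, so Theorem \ref{main} applies.

Any partition into surfaces has at least $(n-2)/2$ classes, with equality only for a large set. If $n\equiv2\md6$, the first part applies to $n/2$ surfaces with $f_c=(n-1)(n-2)/3$. With Theorem \ref{simplex}, this gives the last statement.
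\end{proof}

\section{Packings of oriented triples}\label{tiles}

From now on we fix the data of Theorem \ref{main}, where $\eps$ is a sufficiently small absolute constant and $n$ is large. Constants implied by $O(\cdot)$ do not depend on $\eps$ or $n$, and $o(1)$ refers to $n\to\infty$.

Let $V=V(G)$ and call the members of $C=[t]$ {\em colours}. A {\em point} is a member of the disjoint union $V\cup C$, and a {\em site} is a pair $(c,v)\in C\times V$. Conditions (ii) and (iii) give $2t\geq(1-\eps)n$. Also $t(1-\eps)n^2\leq 2\sum_c|E(G_c)|=3|X|\leq n^3/2$. Hence $|2t-n|\leq2\eps n$.

An {\em item} is either a triple $uvw$ of vertices or an {\em arc} $(c;u,v)$, where $c\in C$ and $u,v$ are distinct vertices. The {\em reverse} of this arc is $(c;v,u)$. The {\em support} of an item is its set of three points. Let $U$ be the set of all items and put
\[
H=X\cup\{(c;u,v):uv\in E(G_c)\}.
\]
A {\em tile} of colour $c$ is a set
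\[
[c;u,v,w]=\{uvw,\ (c;u,v),\ (c;v,w),\ (c;w,u)\}.
\]
A triple lies in $2t$ tiles and an arc lies in $n-2$. An item or tile is {\em legal} if its vertices are pairwise adjacent in $G$.

A set of items is {\em $\beta$-bounded} if every pair of points lies in the supports of at most $\beta n$ of its members. By (i)--(iii), the legal items outside $H$ form a $4\eps$-bounded set.

\begin{remark}\label{count}
Two distinct items lie in at most one common tile, and if they do then their supports share a pair. Thus, if $F$ is $\beta$-bounded, an item $e$ lies in at most $3\beta n$ tiles that meet $F\setminus\{e\}$. An item of $H$ lies in at most $2\eps n$ illegal tiles, and hence in at most $14\eps n$ tiles not contained in $H$.
\end{remark}

Non-orientable surfaces will be obtained using the M\"obius strip of Example \ref{six}. A {\em band} of colour $c$ on distinct vertices $x_i$, $i\in\mathbb Z_5$, consists of the items
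\[
x_ix_{i+1}x_{i+2},\quad (c;x_i,x_{i+1}),\quad (c;x_{i+1},x_i),\quad (c;x_i,x_{i+2})\qquad(i\in\mathbb Z_5).
\]
A {\em packing} $\cN$ is a collection of pairwise disjoint tiles and bands contained in $H$. We write $\cN^*$ for its union, and call it {\em complete} if $\cN^*=H$.

The {\em link} of a packing at the site $(c,v)$ is a digraph on the neighbours of $v$ in $G_c$. Its directed edges are called {\em corners}. A tile $[c;u,v,w]$ contributes the corner $u\to w$ at $(c,v)$. A band contributes the path $x_{i-2}\to x_{i-1}\to x_{i+1}\to x_{i+2}$ at $(c,x_i)$. In the link at $(c,v)$, the vertex $u$ has out-degree $1$ if $(c;u,v)$ is covered, and in-degree $1$ if $(c;v,u)$ is covered. Otherwise these degrees are $0$. So the links of a complete packing are disjoint unions of directed cycles.

Put $b_c=0$ if $\Sigma_c$ is orientable. Otherwise choose $b_c\in\{1,2\}$ with $b_c\equiv\chi(\Sigma_c)\md2$.

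\begin{lemma}\label{surface}
Suppose that a complete packing has $b_c$ bands of colour $c$, and that its $n$ links of colour $c$ contain $k_c$ cycles in total. Then $k_c\equiv n\md 2$. If $k_c=n$, the triples covered in colour $c$ form a triangular embedding of $G_c$ in $\Sigma_c$.
\end{lemma}

\begin{proof}
Each edge of $G_c$ lies in exactly two triples covered in colour $c$. Gluing these triangles along their edges gives a union of surfaces with one vertex for each link cycle. Its Euler characteristic is $k_c-|E(G_c)|/3$. Each band gives a M\"obius strip, bounded by the directed pentagon formed by the arcs $(c;x_i,x_{i+2})$. Replacing these strips by discs raises the Euler characteristic by $b_c$. The result is orientable, since each remaining edge is traversed once in each direction. Thus $k_c-|E(G_c)|/3+b_c$ is even, which gives $k_c\equiv n\md2$.

If $k_c=n$, the triples themselves form a surface, which is connected because $G_c$ is. Its Euler characteristic is $\chi(\Sigma_c)$, and it is orientable exactly when $b_c=0$. Hence it is $\Sigma_c$.
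\end{proof}

\subsection{Known results on matchings and decompositions}

Besides Hoeffding's inequality and the Local Lemma, we use the following three theorems.

\begin{theorem}[Graver and Jurkat \cite{GJ}, Wilson \cite{W}]\label{gjw}
Let $n\geq5$. An integer weighting of $E(K_n)$ is an integer combination of triangles if the sum of the weights at each vertex is even and the total weight is divisible by $3$.
\end{theorem}

\begin{theorem}[Ehard, Glock and Joos {\cite[Theorem 1.2]{EGJ}}]\label{egj}
Let $\gamma=1/1600$ and let $\Delta$ be large. Suppose that a $4$-uniform hypergraph with edge set $\mathcal E$ has maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\gamma^2})$ edges. Take at most $\exp(\Delta^{\gamma^2})$ functions $\phi:\mathcal E\to\mathbb R_{\geq0}$, each with total $\phi(\mathcal E)\geq\Delta^{3/2}\|\phi\|$. Then there is a matching $\cM$ with $\phi(\cM)=(1\pm\Delta^{-\gamma})\phi(\mathcal E)/\Delta$ for each of them.
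\end{theorem}

Call a set $R$ of items {\em $(\omega,s)$-rich} if the following holds. Take at most $s$ items with distinct supports and a common point $x$, such that within each item the vertices other than $x$ are pairwise adjacent in $G$. Then there are at least $\omega n$ points $y$ outside these supports such that replacing $x$ by $y$ turns every one of the items into a member of $R$.

The {\em load} of a weighting $\mu$ of tiles is the function $A\mu$ on $U$ given by $A\mu(e)=\sum_{z\ni e}\mu(z)$.

\begin{theorem}[Keevash {\cite[Theorem 3.1]{K2}}; see also {\cite[Theorem 7.4]{K3}}]\label{keevash}
There is an absolute constant $s\geq3$ such that for every $\omega>0$ there is $\xi>0$ for which the following holds for large $n$. Let $R$ be a set of legal items such that:
\begin{itemize}
\item $R$ is $(\omega,s)$-rich;
\item $1_R$ is an integer combination of legal tiles;
\item the tiles contained in $R$ can be given weights in $[\omega/n,1/(\omega n)]$ whose load is $1\pm\xi$ on $R$.
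\end{itemize}
Then $R$ can be partitioned into tiles.
\end{theorem}

\begin{remark}
We have stated only the case that we need. In the notation of \cite{K2} it has $q=4$ and $r=3$. The complex $\Phi$ consists of the injections from subsets of $[4]$ which send $4$ into $C$ and the other labels to a clique of $G$. The group is $S_3$, acting on $\{1,2,3\}$. A triple is represented by its six labellings by $\{1,2,3\}$. The arc $(c;u,v)$ is represented by the three maps $i\mapsto u$, $j\mapsto v$, $4\mapsto c$ with $1\leq i<j\leq3$. Items are then the atoms and tiles are the molecules, each tile arising from three maps. Distinct items use disjoint sets of maps, so the system is elementary.

Our three hypotheses give extendability, membership of the decomposition lattice, and regularity. For extendability, add points one at a time. Each set of three points imposes at most one item, and an adjacency in $G$ can be enforced by asking for an arc in an unused colour.
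\end{remark}

\subsection{Integral and fractional decompositions}

A function $f:U\to\mathbb R$ is {\em balanced} if, for all $c$, $u$ and $v$,
\begin{align}
\sum_w f(c;v,w)&=\sum_w f(c;w,v),\label{B1}\\
\sum_w f(uvw)&=\sum_{c'}\bigl(f(c';u,v)+f(c';v,u)\bigr).\label{B2}
\end{align}
It is {\em divisible} if, in addition, it takes integer values and its sum over the arcs of each colour is divisible by $3$. The indicator functions of tiles, of bands and of $H$ are divisible. Every load is balanced.

\begin{lemma}\label{integral}
A divisible function $f$ supported on legal items is an integer combination of legal tiles.
\end{lemma}

\begin{proof}
We need two facts: Theorem \ref{gjw} holds with $G$ in place of $K_n$, and every integer $1$-cycle of $G$ bounds an integer $2$-chain on the triangles of $G$. In either case, start from a solution that uses triangles of $K_n$. If a non-edge $uv$ of $G$ lies in a triangle with non-zero coefficient, then two triangles $uvw$ and $uvw'$ contribute to $uv$ with opposite signs. Choose adjacent vertices $u',v'$ that are both adjacent to all of $u,v,w,w'$. The octahedron with antipodal pairs $uu'$, $vv'$, $ww'$ gives a relation among its faces with coefficients $\pm1$. Subtracting it with the appropriate sign lowers the absolute coefficients of both $uvw$ and $uvw'$. Its other faces do not contain $uv$, and contain no non-edge that was not already in use. So the non-edges can be eliminated one at a time.

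By \eqref{B1} and the first fact, for each $c$ there is an integer function $g_c$ on the triangles of $G$ with
\[
\sum_w g_c(uvw)=f(c;u,v)+f(c;v,u).
\]
By \eqref{B2} we may redefine $g_1$ so that $\sum_c g_c$ equals $f$ on triples.

Order $V$, and use this order to orient edges and triangles. Let $\alpha_c$ be the $1$-chain with coefficient $f(c;u,v)-f(c;v,u)$ on $uv$, where $u<v$. It is a cycle by \eqref{B1}, and $\alpha_c-\partial g_c$ has even coefficients. By the second fact, $\alpha_c=\partial(g_c+2h_c)$ for an integer $2$-chain $h_c$ of $G$. For each triangle $T$, give its positively oriented tile of colour $c$ the coefficient $g_c(T)+h_c(T)$, and give the opposite tile the coefficient $-h_c(T)$. This combination equals $f$.
\end{proof}

\begin{lemma}\label{inverse}
There is an absolute constant $\kappa\geq1$ such that every balanced function $f$ is the load of a real weighting $\Psi f$ of all tiles with $\|\Psi f\|\leq\kappa\|f\|/n$.
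\end{lemma}

\begin{proof}
Give every tile on the triple $T$ the weight $f(T)/(2t)$. It remains to represent a balanced function $g$ which vanishes on triples and has $\|g\|\leq3\|f\|$. Write $g(c;u,v)=a_c(u,v)+\sigma_c(uv)$ with $a_c$ antisymmetric and $\sigma_c$ symmetric. Then $\sum_w a_c(v,w)=0$ by \eqref{B1}, and $\sum_c\sigma_c=0$ by \eqref{B2}.

Giving $[c;u,v,w]$ the weight $(a_c(u,v)+a_c(v,w)+a_c(w,u))/n$ produces load $a_c$ on the arcs of colour $c$. It produces load $0$ on triples, since opposite tiles cancel.

For a function $\sigma$ on the pairs of $V$, let $d(v)=\sum_u\sigma(uv)$ and let $S$ be the sum of all values of $\sigma$. Put
\[
\Lambda\sigma(T)=\frac1{n-4}\left(\sum_{uv\subset T}\sigma(uv)-\frac1{n-3}\sum_{v\in T}d(v)+\frac{2S}{(n-2)(n-3)}\right).
\]
Direct summation gives $\sum_w\Lambda\sigma(uvw)=\sigma(uv)$. Give both tiles of colour $c$ on $T$ the weight $\Lambda\sigma_c(T)$. This produces load $\sigma_c$ on the arcs of colour $c$, and load $2\Lambda(\sum_c\sigma_c)=0$ on triples. Let $\Psi f$ be the sum of the three weightings, each of which has norm $O(\|f\|/n)$.
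\end{proof}

Put $\theta=1/(16\kappa)$. We may assume that $\eps\leq\theta/50$.

\begin{lemma}\label{fractional}
Let $Y\subseteq U$, and let $\cZ$ be a family of tiles contained in $Y$ such that each item of $Y$ lies in at most $\theta n$ tiles outside $\cZ$. Let $\zeta>0$, and suppose that some balanced function $f$ satisfies $f=1$ on $Y$ and $|f|\leq\zeta$ elsewhere. Then there is a weighting $\mu:\cZ\to[1/(2n),2/n]$ with load $1\pm\zeta$ on $Y$.
\end{lemma}

\begin{proof}
Let $P$ be the operator that sets the weights of tiles outside $\cZ$ to zero. Let $\mu_0=1_{\cZ}/n$. Given $\mu_i$, put $f_i=f-A\mu_i$. If $\|f_i\|\leq\zeta$, stop. Otherwise put $\mu_{i+1}=\mu_i+P\Psi f_i$.

Each $f_i$ is balanced and equals $f$ outside $Y$. On $Y$ we have $|f_0|\leq4\theta$ and
\[
|f_{i+1}|=|A(1-P)\Psi f_i|\leq\theta\kappa\|f_i\|\leq\|f_i\|/2.
\]
Hence the process stops, and $\|f_i\|\leq4\theta2^{-i}$ whenever a correction is made. The total correction to any weight is at most $8\theta\kappa/n=1/(2n)$.
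\end{proof}

\subsection{Disjoint copies of small configurations}

\begin{lemma}\label{choice}
Let $1/n\leq\beta\leq1/(100K)$. Let $Q_i$ be finitely many independent random sets of at most $K$ items, with $\sum_i\Pr(e\in Q_i)\leq\beta$ for every item $e$. Then there is an outcome in which the $Q_i$ are pairwise disjoint and their union is $101K^2\beta$-bounded.
\end{lemma}

\begin{proof}
Give each pair of points $h=\lceil100K\beta n\rceil$ tokens. Enlarge $Q_i$ by one independent, uniformly random token for each pair that lies in the support of one of its items. The enlarged sets have size at most $4K$. A pair lies in the supports of at most $3n$ items. So each item or token belongs to at most $3/(100K)$ enlarged sets in expectation.

For $i\neq j$ and intersecting sets $B,B'$, consider the event that the $i$th and $j$th enlarged sets equal $B$ and $B'$. The events involving a given index have total probability at most $4K\cdot3/(100K)<1/8$. Thus any event, together with those sharing an index with it, has total probability less than $1/4$. By the asymmetric Local Lemma \cite{AS}, all of these events can be avoided. Each pair is then used by at most $h$ of the sets, and hence by at most $Kh\leq101K^2\beta n$ items.
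\end{proof}

A {\em pattern} is a set of items on abstract points. Some of these points, the {\em roots}, are identified with distinct points of $V\cup C$. We require that no item has three roots, and that two root vertices in a common item are adjacent in $G$. A {\em copy} of the pattern is obtained by extending this identification to an injection that sends vertices to vertices and colours to colours. A family of patterns is {\em $\beta$-sparse} if, for every $J\subseteq V\cup C$ with $|J|\leq2$, at most $\beta n^{3-|J|}$ patterns contain an item whose set of roots is $J$.

\begin{lemma}\label{embed}
For every $K$ there is $M$ such that the following holds whenever $\eps\leq\beta\leq1/M$. If $F$ is $\beta$-bounded, then the members of a $\beta$-sparse family of patterns with at most $K$ items each have pairwise disjoint copies in $H\setminus F$ whose union is $M\beta$-bounded.
\end{lemma}

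\begin{proof}
Embed a pattern by a uniformly random injection. A given item becomes illegal with probability at most $6\eps$. Now expose one of its non-root points last. There are at least $n/3$ choices, and at most $5\beta n$ of them give a member of $F$ or a legal item outside $H$. So the copy lies in $H\setminus F$ with probability at least $1-21K\beta\geq1/2$. Condition on this event.

An item with root set $J$ is then mapped to a given item $e$ with probability $O(n^{|J|-3})$, and this can happen only if $J$ lies in the support of $e$. The expected number of copies containing $e$ is therefore $O(K\beta)$. Apply Lemma \ref{choice}.
\end{proof}

\section{Trades that join the cycles of a link}\label{trades}

Given $R\subseteq H$, call a cycle in the link at $(c,v)$ {\em marked} if it passes through a vertex $u$ with $(c;u,v)\in R$ or $(c;v,u)\in R$. The aim of this section is to prove the following.

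\begin{theorem}\label{network}
Let $R\subseteq H$ be $3\eps$-bounded and contain no arc together with its reverse. There is a packing $\cN$ with the following properties.
\begin{itemize}
\item[{\bf N1.}] $\cN^*$ is disjoint from $R$ and is $O(\eps)$-bounded.
\item[{\bf N2.}] $\cN$ has $b_c$ bands of each colour $c$, and its links contain no cycles.
\item[{\bf N3.}] If tiles can be added to $\cN$ to give a complete packing in which all link cycles are marked, then there is a complete packing with the same bands in which every link is a single cycle.
\end{itemize}
\end{theorem}

\subsection{The existence of a switch}

Let $\ell\in\{2,3\}$. Take distinct colours $c_i$ and distinct vertices $a,a',b,b',d_i$, where $i\in\mathbb Z_\ell$. An {\em $\ell$-trade} consists of the tiles
\[
[c_i;x,y,z],\qquad i\in\mathbb Z_\ell,\quad x\in\{a,a'\},\quad y\in\{b,b'\},\quad z\in\{d_i,d_{i+1}\}.
\]
Such a tile is {\em even} or {\em odd} according to the parity of $|\{x,y,z\}\cap\{a',b',d_{i+1}\}|$. Within one colour this is the usual Pasch trade, and each arc lies in one even and one odd tile. The triple $xyd_i$ occurs in colours $c_{i-1}$ and $c_i$, with opposite parities. So the even tiles and the odd tiles partition the same set of items. They are the two {\em states} of the trade, and {\em flipping} the trade exchanges them.

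The trade has $6\ell$ sites. At each of these it contributes two corners $u\to w$ and $u'\to w'$ on four distinct vertices, and a flip replaces them by $u\to w'$ and $u'\to w$. We call this pair of corners a {\em crossing}. In a union of cycles, flipping a crossing joins two cycles if its corners lie on different cycles, and splits a cycle in two otherwise.

A {\em switch} from $(c,v)$ to $(c,v')$ is a collection of trades such that:
\begin{itemize}
\item any two share at most one vertex, and none contains both $v$ and $v'$;
\item the sites that belong to an odd number of the trades are exactly $(c,v)$ and $(c,v')$.
\end{itemize}

\begin{lemma}\label{switch}
A switch exists on a finite set of abstract points.
\end{lemma}

\begin{proof}
Regard the edges of $K_{r+1}$ as points, and let $S_j$ be the set of edges at vertex $j$. Replace the common point of $S_1$ and $S_2$ by $x$ in $S_1$ and by $y$ in $S_2$. The resulting $r$-sets pairwise share at most one point. The points $x$ and $y$ lie in one set each, and all other points lie in two. Call this an {\em $(r,x,y)$-system}.

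Take a $(4,v,v')$-system. On each of its five sets, place a $3$-trade with colours $c,c',c''$, using the set as $\{a,a',b,b'\}$ and three new vertices as the $d_i$. Let $D$ be the sum modulo $2$ of the five sets of sites and of $\{(c,v),(c,v')\}$. A $3$-trade has six sites in each of its colours, three at each of $a,a',b,b'$, and two at each $d_i$. So $D$, viewed as a bipartite graph between colours and vertices, has only even degrees. It is therefore a sum modulo $2$ of $4$-cycles $B\times\{x,y\}$, where $B$ is a pair of colours and all points are among those already used.

For each such $4$-cycle take a $(6,x,y)$-system whose other points are new. On each of its seven sets place a $2$-trade with the colours in $B$. The sets of sites of these seven trades sum to $B\times\{x,y\}$, and each of the trades contains at most one old vertex. Thus all the trades together form a switch.
\end{proof}

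\subsection{Construction of the network}

We now construct the packing in Theorem \ref{network}. Fix one abstract switch, so that its size is an absolute constant. Write $V=\{v_1,\dots,v_n\}$, with $v_{n+1}=v_1$, and put $m=\lceil3\eps n\rceil$.

We apply Lemma \ref{embed} three times. Each pattern includes the reverse of each of its arcs, whether or not that reverse will be covered. Each time, the forbidden set consists of $R$, the reverses of its arcs, and the items of all earlier copies. Thus an edge of $G_c$ introduced by one copy is introduced by no other copy and carries no arc of $R$ in colour $c$.

\medskip\noindent{\bf Step 1: bands and switches.}
For every colour $c$, embed $b_c$ bands rooted at $c$. For every site $(c,v_i)$, embed $m-1$ switches from $(c,v_i)$ to $(c,v_{i+1})$, rooted at $c,v_i,v_{i+1}$. No item contains two root vertices, and the family is $7\eps$-sparse. Add the bands and the even state of every trade to $\cN$.

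A switch from $(c,v_i)$ has an odd number of crossings at $(c,v_i)$. Choose one of them as its {\em main} crossing. All its other crossings, at any site, are {\em secondary}.

\medskip\noindent{\bf Step 2: caps.}
For every arc $(c;u,v)$ that belongs to $R$ or to a trade, add a tile $[c;v,u,w]$ to $\cN$. This is the {\em cap} of the arc, and $w$ is its {\em tip}. The arc $(c;v,u)$ is available. The pattern to be embedded has roots $c,u,v$, and consists of $uvw$ and the four arcs of colour $c$ on $uw$ and $vw$. The capped arcs form an $O(\eps)$-bounded set, so this family is $O(\eps)$-sparse.

The cap contributes $v\to w$ at $(c,u)$ and $w\to u$ at $(c,v)$. In particular, caps extend each corner of a crossing at both ends, to a path with three corners. We call the initial vertices of these two paths the {\em entries} of the crossing, and their terminal vertices its {\em exits}. Flips do not change the sets of entries and exits.

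\medskip\noindent{\bf Step 3: connectors.}
At a site $(c,v)$, let $x$ be the tip of the cap of an arc leaving $v$, and let $y$ be the tip of the cap of an arc entering $v$. A {\em connector} from $x$ to $y$ is a pair of tiles
\[
[c;x,v,w],\qquad [c;w,v,y].
\]
It contributes the path $x\to w\to y$ at $(c,v)$. It uses the arcs $(c;x,v)$ and $(c;v,y)$, which were set aside but not covered in Step 2. Each cap has two such arcs, one for each end of the capped arc, so connectors at different sites do not compete for them. The pattern has roots $c,v,x,y$, and consists of the two triples and the six arcs of colour $c$ on $wx$, $wv$ and $wy$.

At each site, list the main crossings $M_1,\dots,M_{m-1}$, followed by the secondary crossings in any order. Introduce {\em tracks} $1,\dots,m$. Put $M_j$ on tracks $j$ and $j+1$, and put every secondary crossing on tracks $1$ and $2$. Assign one entry and one exit of each crossing to each of its two tracks. Along each track, join the exit of each crossing to the entry of the next by a connector.

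At most $m$ arcs of $R$ of colour $c$ are incident with $v$. Assign them to different tracks at $(c,v)$. If such an arc leaves $v$, add a connector from the tip of its cap to the first entry on its track. If it enters $v$, add a connector from the last exit on its track to the tip of its cap.

Each arc set aside in Step 2 is required by at most one connector. The roots of any item of a connector lie in the support of one of the two such arcs that it uses. Hence the connectors form an $O(\eps)$-sparse family. Embed them and add their tiles to $\cN$.

\medskip
This defines a packing $\cN$ that satisfies N1. The {\em network} at $(c,v)$ is the part of the link formed by the crossings there, the caps of arcs incident with $v$, and the connectors placed at $(c,v)$. It contains no cycle, since connectors run forwards along the tracks. The remaining corners at $(c,v)$ form paths disjoint from the network and from each other. These are the paths of bands; the corner of a cap with tip $v$, extended by at most one connector corner at each end; and the two consecutive corners of a connector whose new vertex is $v$. This proves N2.

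\subsection{Joining the cycles}

It remains to verify N3. Take a complete packing as in N3. Every marked cycle meets the network at its site, because every arc of $R$ has been capped. Flips preserve completeness and change only corners inside networks. So, after any flips, every link cycle still meets the network.

Following such a cycle along the tracks, forwards from an initial cap and backwards from a secondary crossing or a final cap, shows that it contains a corner of a main crossing. Also, a corner of $M_j$ and a corner of $M_{j+1}$ always lie on a common cycle, through the connector on track $j+1$. Therefore:
\begin{itemize}
\item[($*$)] if a link has more than one cycle, the two corners of some main crossing at that site lie on different cycles.
\end{itemize}

The secondary crossings at a site, with their caps and the connectors between them, form two paths from two fixed vertices to two fixed vertices. Flipping any one of these crossings exchanges the destinations of the two paths. Define the {\em parity} of a site to be the parity of the number of its secondary crossings in the odd state. The number of cycles in a link thus depends only on the states of its main crossings and on its parity. A change of parity alone changes this number by one.

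Now flip all the trades of one switch from $(c,v_i)$ to $(c,v_{i+1})$. This flips its main crossing and no other main crossing. By the definition of a switch, it changes the parity of $(c,v_{i+1})$ and of no other site. In particular, it does not change the number of cycles in any link of another colour.

Fix $c$ and treat $i=1,\dots,n$ in turn. While the link at $(c,v_i)$ has more than one cycle, flip the switch of a main crossing given by ($*$). Each such move lowers the number of cycles at $(c,v_i)$ by one. At the end, the links at $(c,v_2),\dots,(c,v_n)$ are single cycles. The link at $(c,v_1)$ was a single cycle after the first round, and since then only its parity can have changed. So $k_c\in\{n,n+1\}$, and Lemma \ref{surface} forces $k_c=n$.

Doing this for every colour proves N3, and hence Theorem \ref{network}. \qed

\section{Complete packings in which every cycle is marked}\label{complete}

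In this section we choose $R$, complete the packing of Theorem \ref{network}, and deduce Theorem \ref{main}.

By Remark \ref{count}, Lemma \ref{fractional} applies with $Y=H$, $f=1_H$, $\zeta=1/n$ and the family of all tiles contained in $H$. Fix the resulting weighting $\mu$.

\begin{lemma}\label{reserve}
There is a set $R\subseteq H$, containing no arc together with its reverse, such that:
\begin{itemize}
\item[{\bf R1.}] $R$ is $3\eps$-bounded;
\item[{\bf R2.}] $R$ is $(\eps^s/5,s)$-rich;
\item[{\bf R3.}] for each $e\in H$, the tiles $z\ni e$ with $z\setminus\{e\}\subseteq R$ have total $\mu$-weight $(1\pm n^{-1/3})\eps^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Put each triple of $X$ in $R$ with probability $\eps$. For each $c$ and each edge of $G_c$, with probability $2\eps$ put one of its two arcs in $R$, chosen uniformly. Make all these choices independently. Each item of $H$ is then chosen with probability $\eps$, and items with distinct supports are chosen independently.

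For R1, the expected number of chosen items on a pair is at most $(2+2\eps)\eps n$. For R2, given a list as in the definition, at least $n/3-3s-6s\eps n\geq n/4$ points $y$ turn all its items into members of $H$. These points succeed independently, each with probability at least $\eps^s$. For R3, the expected weight is $(1\pm1/n)\eps^3$. Group the tiles by their third vertex if $e$ is an arc, and by their colour if $e$ is a triple. The weight is then a sum of at most $n$ independent variables in $[0,4/n]$.

There are polynomially many conditions. By Hoeffding's inequality, they all hold with probability $1-o(1)$.
\end{proof}

Fix such a set $R$, and let $\cN$ be given by Theorem \ref{network}. Since $\eps$ is small, $\cN^*$ is $(\theta/12)$-bounded. Put $Y=H\setminus(R\cup\cN^*)$.

\begin{lemma}\label{acyclic}
There is a set $\cM$ of disjoint tiles contained in $Y$ such that the links of $\cN\cup\cM$ contain no cycles and $Y\setminus\cM^*$ is $o(1)$-bounded.
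\end{lemma}

\begin{proof}
Let $\cZ$ consist of the tiles contained in $Y$ that have at most one arc whose reverse lies in $\cN^*$. By Remark \ref{count}, an item of $Y$ lies in at most $(14\eps+9\eps+\theta/4+\theta/4)n\leq\theta n$ tiles outside $\cZ$.

Let $g$ be the load obtained by giving each tile $z\subseteq R$ the weight $\mu(z)/\eps^3$. The function $1_H-1_{\cN^*}-g$ is balanced and equals $1$ on $Y$. By R3 it has absolute value at most $n^{-1/3}$ elsewhere. Lemma \ref{fractional} therefore gives a weighting $\nu:\cZ\to[0,2/n]$ with load $1\pm n^{-1/3}$ on $Y$.

By N2, every link of $\cN$ is a disjoint union of directed paths, where isolated vertices count as paths. Give all these paths, at all sites, independent uniform labels from $[L]$, where $L=\lfloor\log n\rfloor$. A corner $u\to w$ at $(c,v)$ of a tile in $\cZ$ leads from the end of one path to the start of another. Indeed, if these were the same path, both $(c;v,u)$ and $(c;w,v)$ would lie in $\cN^*$, contrary to the definition of $\cZ$.

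Call a tile of $\cZ$ {\em rising} if the label increases by exactly $1$ across each of its three corners. Retain each rising tile $z$ independently with probability $n\nu(z)/2$. The retained tiles are the edges of a $4$-uniform hypergraph $\mathcal E$ on $Y$ with codegrees at most $1$. Since labels strictly increase, adding any matching of $\mathcal E$ to $\cN$ creates no link cycle.

We next estimate the degrees in $\mathcal E$. Put $D=n/(2L^3)$. A tile of $\cZ$ is rising with probability $((L-1)/L^2)^3$. So the degree of a triple of $Y$ has expectation $(1+o(1))D$. The contributions of different colours are independent, and each is at most $2$.

For an arc $(c;u,v)\in Y$, condition on the label of the path ending at $u$ in the link at $(c,v)$, and on the label of the path starting at $v$ in the link at $(c,u)$. Call the arc {\em exceptional} if the first label is $L$ or the second is $1$. An exceptional arc has degree $0$. Otherwise, each tile $[c;u,v,w]\in\cZ$ is rising with probability $(L-1)/L^4$. This event depends on the path starting at $w$ at $(c,v)$, the path ending at $w$ at $(c,u)$, and two paths at $(c,w)$. Different vertices $w$ therefore give independent events, and the expected degree is again $(1+o(1))D$.

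By Hoeffding's inequality, with probability $1-o(1)$ every item of $Y$ other than an exceptional arc has degree $(1+o(1))D$. Each of the two ways of being exceptional has probability $1/L$ and, taken on its own, occurs independently for different arcs. So, with probability $1-o(1)$, the exceptional arcs form a $(7/L)$-bounded set. Fix an outcome with both properties.

Let $\Delta=(1+o(1))D$ be the maximum degree. Let $\pi$ be an edge of $G$ or a pair $\{c,v\}$, and let $Y_\pi$ be the set of items of $Y$ whose support contains $\pi$. No other pairs occur in these supports, and $n/2\leq|Y_\pi|\leq3n$. The function $\phi_\pi(z)=|z\cap Y_\pi|$ satisfies $\|\phi_\pi\|\leq2$ and
\[
\phi_\pi(\mathcal E)=(1-o(1))|Y_\pi|\Delta\geq2\Delta^{3/2}.
\]
Theorem \ref{egj} gives a matching $\cM$ that covers $(1-o(1))|Y_\pi|$ items of every $Y_\pi$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
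Take $R$, $\cN$ and $\cM$ as above. Let $Y\setminus\cM^*$ be $\beta$-bounded, where $1/n\leq\beta=o(1)$.

Since $\mu\leq2/n$, property R3 shows that each $e\in Y\setminus\cM^*$ lies in at least $\eps^3n/3$ tiles $z$ with $z\setminus\{e\}\subseteq R$. Choose one of them uniformly at random and put $Q_e=z\setminus\{e\}$. By Remark \ref{count}, an item of $R$ lies in at most $9\beta/\eps^3=o(1)$ of the sets $Q_e$ in expectation. By Lemma \ref{choice}, these sets can be chosen to be disjoint, with an $o(1)$-bounded union. Add the corresponding tiles to $\cN\cup\cM$. The uncovered items of $H$ now form a set $R'\subseteq R$ for which $R\setminus R'$ is $o(1)$-bounded.

We check the hypotheses of Theorem \ref{keevash} for $R'$, with $\omega=\eps^s/10$. By R2, the set $R'$ is $(\omega,s)$-rich. It is obtained from $H$ by removing disjoint tiles and bands, so $1_{R'}$ is divisible and Lemma \ref{integral} applies. The weights $\mu(z)/\eps^3$ on the tiles $z\subseteq R'$ lie in $[\omega/n,1/(\omega n)]$. By R3 and Remark \ref{count}, their load is $1+o(1)$ on $R'$. Hence $R'$ can be partitioned into tiles, and adding these gives a complete packing.

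By Lemma \ref{acyclic}, every link cycle of this packing contains a corner of a tile outside $\cN\cup\cM$. At least two of the three arcs of such a tile lie in $R$, so at least one of the two arcs at that corner does. Thus every link cycle is marked. By N3, there is a complete packing with $b_c$ bands of each colour $c$ in which every link is a single cycle. By Lemma \ref{surface}, its colour classes are the required embeddings $X_1,\dots,X_t$.
\end{proof}

\end{document}
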